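\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,total={5.7in,9in}]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\oX}{\overline{\mathcal{X}}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\db}{\bar{\partial}}
\newcommand{\Aut}{\mathrm{Aut}}
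\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\DF}{\mathrm{DF}}
\newcommand{\hor}{\mathrm{hor}}
\newcommand{\rel}{\mathrm{rel}}

\subjclass[2020]{53C55, 32Q26}

\begin{document}

\title{A Chern--Weil formula for degenerations of fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Hallam's theorem that a fibration with an optimal symplectic connection is polystable with respect to product-type fibration degenerations. A relatively cscK metric splits such a degeneration smoothly, by orthogonal projection in a vector bundle of finite rank. Stokes' theorem then writes the stability invariant as the sum of a term that vanishes for an optimal symplectic connection and the squared $L^2$-norm of $\db$ of the splitting. The argument also applies to transcendental classes and to all degenerations that are smooth over the base. As a by-product we recover the convexity of the log-norm functional along geodesics.
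\end{abstract}

\maketitle

\section{Introduction}

One direction of the Kobayashi--Hitchin correspondence has a very short proof. A hermitian metric on a vector bundle $V$ splits off any holomorphic subbundle $S$ smoothly, by orthogonal projection. The Chern--Weil formula writes the difference of the slopes of $V$ and $S$ as a curvature term plus the squared norm of the second fundamental form. For a Hermite--Einstein metric the curvature term drops out. The difference is then non-negative, and is zero only if the splitting is holomorphic \cite{Kob87,Lub83}.

Dervan and Sektnan have proposed a version of the correspondence for holomorphic submersions $\pi:X\to B$ whose fibres carry constant scalar curvature K\"ahler (cscK) metrics \cite{DS_osc,DS_moduli}. The canonical metrics are the \emph{optimal symplectic connections}, and stability is measured by two numbers $W_0$ and $W_1$ attached to each \emph{fibration degeneration}. Using Bergman kernels, they showed that an optimal symplectic connection forces semistability. Hallam proved polystability for degenerations of \emph{product type}, which play the part of subbundles.

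\begin{theorem}[{Hallam \cite[Theorem 1.4]{Hal}}]\label{thm:main}
Suppose that $(X,H)\to(B,L)$ admits an optimal symplectic connection in $c_1(H)$, and let $(\X,\HH)$ be a product-type fibration degeneration. Then $W_0(\X,\HH)=0$ and $W_1(\X,\HH)\geq0$, with equality if and only if $(\X,\HH)$ is a product.
\end{theorem}

The proof in \cite{Hal,Hal22}, which is the only one we know of, is variational. It constructs a geodesic ray by solving a Wess--Zumino--Witten equation on each fibre, and linearises that equation to obtain smoothness over $B$. It proves convexity of a log-norm functional by linearising the optimal symplectic connection operator. It then finds the slope of the functional from a Chen--Tian style formula and the asymptotics of Deligne pairings, and settles the equality case with a theorem of Sj\"ostr\"om Dyrefelt \cite{Sjo20}.

We show that the argument for vector bundles can be used instead. Write $m$ and $n$ for the dimensions of the fibres and the base, $\tau$ for the coordinate on $\C$, and $D$ for the closed unit disc.

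\begin{theorem}\label{thm:formula}
Let $\omega_X\in c_1(H)$ be any relatively cscK metric, and let $(\X,\HH)$ be a product-type fibration degeneration. Then $W_0(\X,\HH)=0$ and
\[
\frac{W_1(\X,\HH)}{\binom{m+n}{n}}=-\int_X u\,\theta\;\omega_X^m\wedge\omega_B^n
+2\int_{\X|_D}|\db Z|^2\,\Omega^m\wedge\omega_B^n\wedge\frac{i\,d\tau\wedge d\bar\tau}{2\pi}.
\]
Here $Z$ is the smooth lift of $\partial/\partial\tau$ given by Proposition \ref{prop:splitting}, $\Omega$ is a relatively K\"ahler form on $\X$, $u$ is a fibrewise holomorphy potential of mean zero, and $\theta$ is the function \eqref{eq:theta}.
\end{theorem}

To say that $\omega_X$ is optimal is to say that the first integral vanishes for every such $u$. If the second vanishes then $Z$ is holomorphic, and its flow makes $\X$ a product. The proof uses the Matsushima--Lichnerowicz theorem, the Iwasawa decomposition and Stokes' theorem. We solve no partial differential equation, and we need neither an energy functional nor the uniqueness of cscK metrics.

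The transcendental form of Theorem \ref{thm:main}, indicated in \cite{Hal}, is proved in Section \ref{sec:kahler}. We also obtain the following, which \cite[Corollary 1.5]{Hal} gives for isotrivial fibrations.

\begin{corollary}\label{cor:smooth}
A fibration with an optimal symplectic connection is polystable with respect to all fibration degenerations that are smooth over $B\times\C$.
\end{corollary}

Several ingredients have a history. The plan is that of Kobayashi and L\"ubke, as extended to parabolic reductions of principal bundles in \cite{RS88,AB01}. McCarthy \cite{McC22} relates optimal symplectic connections on isotrivial fibrations to that theory. Conjugating a one-parameter subgroup within its parabolic to make it unitary is a standard step in geometric invariant theory \cite{GRS21}. Lemma \ref{lem:stokes} is the usual link between intersection numbers and energies, as in \cite{PRS08,DR17}. The identities \eqref{eq:cr} amount to a special case of Schumacher's curvature formula \cite{Sch12}, in the general form due to P\u{a}un (see \cite{WW19}). Fibre integrals like ours describe the Weil--Petersson form \cite{FS90} and its moment map \cite{DH23}. Finally, the metric we construct on $\HH$ is Hallam's geodesic ray, although we never use this. Our contribution is to obtain that ray by an orthogonal projection and to compute $W_1$ from it directly.

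\subsection*{Outline}
Section \ref{sec:background} fixes conventions. Section \ref{sec:splitting} constructs the splitting, and Section \ref{sec:formula} proves Theorem \ref{thm:formula}. The proof of Theorem \ref{thm:main} is completed in Section \ref{sec:proof}, and the rest of Section \ref{sec:polystability} contains the extensions and an example. Section \ref{sec:geodesics}, on which nothing else depends, reproves Hallam's theorems on geodesics and convexity.

\section{Background}\label{sec:background}

\subsection{K\"ahler geometry}

We put $d^c=\frac{i}{4\pi}(\db-\partial)$, so that $dd^c=\frac{i}{2\pi}\partial\db$. On a compact K\"ahler manifold $(Y,\omega)$ of dimension $m$, let $\Ric(\omega)=-dd^c\log\omega^m$. The scalar curvature and the Laplacian are defined by
\[
S(\omega)\,\omega^m=m\,\Ric(\omega)\wedge\omega^{m-1},\qquad (\Delta f)\,\omega^m=m\,dd^cf\wedge\omega^{m-1}.
\]
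A function $f$ is a \emph{holomorphy potential} for a holomorphic vector field $v$ if $\iota_v\omega=-\frac{i}{2\pi}\db f$.

Suppose that $\omega$ is the curvature of a hermitian metric $h$ on a line bundle $H$. Let $G$ be the identity component of the group of automorphisms of $H$ that cover automorphisms of $Y$, and let $K\subset G$ be the stabiliser of $h$. The Lie algebra $\g$ of $G$ consists of the holomorphic vector fields on $H$ that are \emph{linear}, meaning invariant under scalar multiplication. The map $\xi\mapsto\xi(\log|\cdot|_h^2)$ identifies $\g$ with the space of holomorphy potentials, constants included. The $L^2$ inner product of potentials is a $K$-invariant hermitian inner product on $\g$. If a one-parameter subgroup $\C^*\to G$ takes $S^1$ into $K$, its generator has real potential.

\begin{theorem}[Matsushima--Lichnerowicz; see {\cite[Chapter 3]{Gau10}}]\label{thm:ML}
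If $\omega$ is cscK, then $K$ is a maximal compact subgroup of $G$, and $G$ is its complexification. For any compact cscK manifold, the same is true of the reduced automorphism group and its subgroup of isometries.
\end{theorem}

\subsection{Differential geometry of fibrations}

Throughout, $\pi:X\to B$ is a holomorphic submersion of projective manifolds with connected fibres, $L$ is ample on $B$, $H$ is relatively ample on $X$, and $\omega_B\in c_1(L)$ is K\"ahler. We omit pullbacks from $B$. A closed real $(1,1)$-form $\omega_X\in c_1(H)$ is \emph{relatively cscK} if each restriction $\omega_b=\omega_X|_{X_b}$ is a cscK metric. The scalar curvature $\hat S$ of $\omega_b$ is topological, so does not depend on $b$. We write $\K_E$ for the set of smooth functions $\varphi$ such that $\omega_X+dd^c\varphi$ is again relatively cscK.

As in \cite{DS_osc,Hal}, it is a standing hypothesis that the Lie algebras $\g_b$ of the fibres $(X_b,H_b)$ have constant dimension. Being kernels of a smooth family of elliptic operators, they then form a smooth vector bundle $\g\to B$ \cite[Section 3.1]{DS_osc}. Its smooth sections are the smooth vector fields on $H$ that restrict to an element of $\g_b$ for each $b$. The real potentials of fibrewise mean zero form a real subbundle $E$.

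The $\omega_X$-orthogonal complement of the vertical tangent bundle defines the horizontal part $\alpha_\hor$ of a $2$-form $\alpha$. We define $\Lambda\alpha$ by $(\Lambda\alpha)\,\omega_B^n=n\,\alpha_\hor\wedge\omega_B^{n-1}$. Let $\rho$ be the \emph{relative Ricci form}, that is, the curvature of the metric on $-K_{X/B}$ given by the fibrewise volume forms. With $\Delta$ the fibrewise Laplacian, put
\begin{equation}\label{eq:theta}
\theta=\Lambda\rho-\Delta\Lambda\omega_X,\qquad \mu=\omega_X^m\wedge\omega_B^n.
\end{equation}

\begin{definition}[\cite{DS_osc}]
A relatively cscK metric is an \emph{optimal symplectic connection} if $\int_Xu\,\theta\,\mu=0$ for all $u\in C^\infty(E)$.
\end{definition}

The second term of $\theta$ is usually written with the symplectic curvature, which differs from $(\omega_X)_\hor$ by a form from $B$ \cite[Lemma 3.2]{DS_osc}. Conventions for the sign and scale of this term vary. They are fixed by the property through which $\theta$ arises in \cite[Corollary 4.6]{DS_osc}, namely
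\[
S(\omega_X+k\omega_B)=\hat S+k^{-1}(S(\omega_B)+\theta)+O(k^{-2}).
\]
One checks that \eqref{eq:theta} has this property by taking the trace of
\[
\Ric(\omega_X+k\omega_B)=\rho+\Ric(\omega_B)-k^{-1}dd^c\Lambda\omega_X+O(k^{-2}).
\]
We make no further use of these expansions.

\subsection{Stability of fibrations}

A \emph{fibration degeneration} \cite{DS_moduli} consists of a projective morphism $\X\to B\times\C$, flat over $\C$, a relatively ample line bundle $\HH$, an action of $\C^*$ on $(\X,\HH)$ covering the standard action on $\C$, and an identification of the fibre $(\X_1,\HH_1)$ with $(X,H^r)$. Rescaling $\omega_X$ does not change $\theta$, so we take $r=1$. We call the preimage $\X_b$ of $\{b\}\times\C$ a \emph{slice}. The degeneration is a \emph{product} if $\X\cong X\times\C$ over $B\times\C$, with the action induced by a one-parameter subgroup of the group $\Aut_0(\pi)$ of automorphisms of $X$ over $B$.

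\begin{definition}[\cite{Hal}]\label{def:type}
A fibration degeneration is \emph{product-type} if $B$ is covered by open sets $U$ over which there is a holomorphic isomorphism of line bundles $\HH|_{U\times\C}\cong H|_U\times\C$, covering $\X|_{U\times\C}\cong X|_U\times\C$, such that the action becomes $s\cdot(y,\tau)=(\lambda(s)y,s\tau)$. Here $\lambda$ is an action of $\C^*$ on $(X|_U,H|_U)$ over $U$.
\end{definition}

After conjugating $\lambda$, we may take these isomorphisms to be the identity at $\tau=1$. From now on $\X\to B\times\C$ is a submersion, as it is for product-type degenerations.

Moving along orbits to $\tau=1$ gives a projection $p:\HH|_{\C^*}\to H$, which identifies $\X|_{\C^*}$ with $X\times\C^*$. Gluing in $X\times(\PP^1\setminus\{0\})$ gives a compactification $(\oX,\overline\HH)$. Let $F$ be the class of a fibre of $\oX\to\PP^1$, and let $N=m+n$. The invariants $W_0$ and $W_1$ are the coefficients of $k^n$ and $k^{n-1}$ in the Donaldson--Futaki invariant, taken in its intersection-theoretic form \cite{Wan12,Oda13,DS_moduli}:
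\begin{equation}\label{eq:DF}
\DF(\X,\HH+kL)=\frac{\hat S_k}{N+1}(\overline\HH+kL)^{N+1}+K_{\oX/\PP^1}\cdot(\overline\HH+kL)^N.
\end{equation}
Here $\hat S_k=-N\,K_X\cdot(H+kL)^{N-1}/(H+kL)^N=\hat S+O(k^{-1})$. The fibration is \emph{polystable} with respect to a class of degenerations if each of them has $W_0\geq0$, those with $W_0=0$ have $W_1\geq0$, and those with $W_0=W_1=0$ are products.

Adding a real multiple of $F$ to $\overline\HH$ does not change \eqref{eq:DF}. We therefore work with the class $\A=c_1(\overline\HH)+cF$, where $c\in\R$ is chosen so that
\begin{equation}\label{eq:norm}
\A^{m+1}\cdot\oX_b=0.
\end{equation}
This number is independent of $b$. It follows that $\A^{m+1}\cdot L^n$ and $\A^{m+1}\cdot K_B\cdot L^{n-1}$ both vanish. Writing $K_\rel=K_{\oX/B\times\PP^1}$, the binomial theorem gives
\begin{align}
W_0&=\binom{N}{n}\,K_\rel\cdot\A^m\cdot L^n,\label{eq:W0}\\
W_1&=\binom{N}{n-1}\Big(\frac{\hat S}{m+2}\A^{m+2}+K_\rel\cdot\A^{m+1}\Big)\cdot L^{n-1}.\label{eq:W1}
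\end{align}

\section{The orthogonal splitting of a fibration degeneration}\label{sec:splitting}

We begin on a single cscK fibre, in the notation of Theorem \ref{thm:ML}. A one-parameter subgroup $\lambda:\C^*\to G$ with generator $v$ gives a decomposition $\g=\bigoplus_w\g_w$, where $\lambda(\tau)_*\xi=\tau^w\xi$ for $\xi\in\g_w$. Put $\n=\bigoplus_{w>0}\g_w$.

\begin{lemma}\label{lem:shortest}
The shortest element of the affine space $v+\n$ generates a one-parameter subgroup $\sigma:\C^*\to G$ with $\sigma(S^1)\subset K$.
\end{lemma}

\begin{proof}
Let $P\subset G$ be the parabolic subgroup with Lie algebra $\g_0\oplus\n$. It preserves both $\n$ and $v+\n$. Some $g\in G$ conjugates the compact group $\lambda(S^1)$ into $K$. Since $G=KP$ by the Iwasawa decomposition, we may take $g\in P$. Then $\sigma=g\lambda g^{-1}$ has generator $\zeta=g_*v\in v+\n$, and the sum of its positive weight spaces is $g_*\n=\n$. The weight spaces of $\sigma$ are orthogonal, because $\sigma(S^1)\subset K$. As $\zeta$ has weight zero, it is orthogonal to $\n$, and so it is the shortest element of $v+\n$.
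\end{proof}

Shortest elements vary smoothly in families, which is all that the next proof needs.

\begin{proposition}\label{prop:splitting}
Let $(\X,\HH)$ be product-type, and let $h$ be a metric on $H$ with relatively cscK curvature $\omega_X$. There is a smooth linear $(1,0)$-vector field $Z$ on $\HH$, lifting $\partial_\tau$ and holomorphic on each slice, with the following properties.
\begin{enumerate}
\item Let $q:\HH\to H$ be given by flowing along $Z$ to $\tau=1$. Then $q(s\cdot y)=\sigma(s)q(y)$, where $\sigma$ is a smooth action of $\C^*$ on $H$, holomorphic on each $H_b$, and $\sigma(S^1)$ preserves $h$.
\item If the vector field induced by $Z$ on $\X$ is holomorphic over the disc $D$, then $(\X,\HH)$ is a product.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $V$ generate the action on $\HH$. For $\xi\in\g_b$, let $\xi^\#$ be the $\C^*$-invariant vector field on $\HH_b|_{\C^*}$ that equals $\xi$ over $\tau=1$. Then $Z_\xi=\tau^{-1}(V-\xi^\#)$ lifts $\partial_\tau$. Let $\mathfrak a_b\subset\g_b$ be the set of $\xi$ for which $Z_\xi$ extends holomorphically across $\tau=0$.

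Take a trivialisation as in Definition \ref{def:type}, let $v$ generate $\lambda$, and write $\xi=\sum\xi_w$ according to the weights of $\lambda$. Then $V=v+\tau\partial_\tau$ and $\xi^\#=\sum\tau^w\xi_w$. Hence $\mathfrak a_b=v+\n_b$, and for $\xi\in\mathfrak a_b$ we have
\begin{equation}\label{eq:Z}
Z_\xi=\partial_\tau-\sum_{w>0}\tau^{w-1}\xi_w.
\end{equation}
Since $\lambda$ acts smoothly on the vector bundle $\g|_U$, its weight spaces are smooth subbundles. So the $\mathfrak a_b$, whose definition involved no trivialisation, form a smooth affine subbundle of $\g$. Their shortest elements form a smooth section $\zeta$, and we put $Z=Z_\zeta$. By \eqref{eq:Z}, $Z$ is smooth on $\HH$ and holomorphic on slices.

The flow of $Z$ is complete, because $\X\to\C$ is proper and $Z$ is linear. Thus $(q,\tau):\HH\to H\times\C$ is a diffeomorphism, holomorphic on each slice. By Lemma \ref{lem:shortest}, $\zeta$ generates an action $\sigma$ of $\C^*$ such that $\sigma(S^1)$ preserves $h$. In the trivialisation $(p,\tau)$ over $\C^*$ we have $Z=\partial_\tau-\tau^{-1}\zeta$, so that
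\begin{equation}\label{eq:q}
q=\sigma(\tau)\circ p.
\end{equation}
This proves (1).

Under the hypothesis of (2), formula \eqref{eq:Z} shows that each $\zeta_w$ with $w>0$ induces a holomorphic vector field on $X|_U$. So $\db\zeta_w$ takes values in the scalars of $\g$. These have weight zero, whereas $\db\zeta_w$ has weight $w$. Hence $\db\zeta_w=0$ and $Z$ is holomorphic on $\HH$. Therefore $(q,\tau)$ is a biholomorphism onto the product degeneration defined by $\sigma$.
\end{proof}

\section{A Chern--Weil style formula}\label{sec:formula}

Put $t=-\log|\tau|^2$ and $\kappa=\frac{i}{2\pi}d\tau\wedge d\bar\tau$. Suppose that $\Omega$ is a relatively cscK form on a family over $B\times A$, with $A\subset\PP^1$ open, and let $\rho_\Omega$ be its relative Ricci form. Motivated by \eqref{eq:W1}, we consider the top-degree form
\[
\Gamma(\Omega)=\Big(\frac{\hat S}{m+2}\,\Omega^{m+2}-\rho_\Omega\wedge\Omega^{m+1}\Big)\wedge\omega_B^{n-1}.
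\]
We will integrate it separately outside and inside the unit disc.

\subsection{The boundary term}

A smooth path of functions on a manifold $Y$, parametrised by $t$ and constant for $t\ll0$, is a smooth function on $Y\times(\PP^1\setminus\{0\})$. Dots denote derivatives in $t$.

\begin{lemma}\label{lem:stokes}
Let $\alpha_0,\dots,\alpha_d$ be closed $(1,1)$-forms on a compact complex manifold $Y$ of dimension $d$, and let $f_0,\dots,f_d$ be such paths. For any $s\in\R$,
\[
\int_{\{t\leq s\}}\bigwedge_j(\alpha_j+dd^cf_j)=\sum_j\int_Y\dot f_j(s)\bigwedge_{l\neq j}\big(\alpha_l+dd^cf_l(s)\big).
\]
\end{lemma}

\begin{proof}
Absorbing $dd^cf_j(s)$ into $\alpha_j$, we may assume that $f_j(s)=0$. Since $\bigwedge_j\alpha_j=0$ for degree reasons, the integrand on the left is the exterior derivative of
\[
\sum_jd^cf_j\wedge\bigwedge_{l<j}\alpha_l\wedge\bigwedge_{l>j}(\alpha_l+dd^cf_l).
\]
On the boundary $\{t=s\}$ we have $d^cf_j=\dot f_j\,d^ct$ and $dd^cf_l=d\dot f_l\wedge d^ct$, so the terms $dd^cf_l$ drop out. The integral of $d^ct$ over the boundary circle is $1$. Now apply Stokes' theorem.
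\end{proof}

\begin{lemma}\label{lem:boundary}
Let $\varphi_t$ be a smooth path in $\K_E$, constant for $t\ll0$, and let $\Omega=p^*\omega_X+dd^c\varphi$. If $\theta_s$ and $\mu_s$ are given by \eqref{eq:theta} for the metric $\omega_X+dd^c\varphi_s$, then
\[
\int_{\{t\leq s\}}\Gamma(\Omega)=-\frac{m+1}{n}\int_X\dot\varphi_s\,\theta_s\,\mu_s.
\]
\end{lemma}

\begin{proof}
Changing the reference metric, assume that $\varphi_s=0$, and put $u=\dot\varphi_s$. We have $\rho_\Omega=p^*\rho+dd^c\psi$, where $\psi_t=-\log\big((\omega_X+dd^c\varphi_t)^m/\omega_X^m\big)$ on each fibre. Thus $\dot\psi_s=-\Delta u$, and by Lemma \ref{lem:stokes} the integral is
\[
\int_X\Big(\hat S\,u\,\omega_X^{m+1}-(m+1)\,u\,\rho\wedge\omega_X^m+(\Delta u)\,\omega_X^{m+1}\Big)\wedge\omega_B^{n-1}.
\]
Separating horizontal and vertical parts gives
\[
\omega_X^{m+1}\wedge\omega_B^{n-1}=\frac{m+1}{n}(\Lambda\omega_X)\,\mu,\qquad
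\rho\wedge\omega_X^m\wedge\omega_B^{n-1}=\frac1n(\Lambda\rho+\hat S\,\Lambda\omega_X)\,\mu.
\]
The terms containing $\hat S$ cancel, and the result follows because $\Delta$ is self-adjoint on each fibre.
\end{proof}

\subsection{The interior term}

Let $\Y\to B\times A$ be a proper holomorphic submersion, with $A\subset\C$ open, and let $\Omega$ be a relatively cscK form with fibrewise scalar curvature $\hat S$. Let $Z$ be a smooth $(1,0)$-lift of $\partial_\tau$ that is holomorphic on each slice $\Y_b$. Choose coordinates $z_j$ on $B$ with $\omega_B=\frac{i}{2\pi}\sum dz_j\wedge d\bar z_j$ at a given point, and fibre coordinates $w^a$. Summing over repeated fibre indices, we have
\[
Z=\partial_\tau+Z^a\partial_a,\qquad \db Z=\sum_jY_j\otimes d\bar z_j,\qquad Y_j=\frac{\partial Z^a}{\partial\bar z_j}\,\partial_a.
\]
Each $Y_j$ is a globally defined holomorphic vector field on each fibre. Write the fibre metric as $\frac{i}{2\pi}g_{a\bar e}\,dw^a\wedge d\bar w^e$, and put $|\db Z|^2=\sum_jg_{a\bar e}Y_j^a\overline{Y_j^e}$.

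\begin{lemma}\label{lem:interior}
Suppose that $\iota_Z\Omega$ restricts to zero on each slice. Then $\Gamma(\Omega)$ and
\[
\frac{2(m+1)}{n}\,|\db Z|^2\,\Omega^m\wedge\omega_B^n\wedge\kappa
\]
have the same fibre integral to $B\times A$.
\end{lemma}

\begin{proof}
Write $\Omega=dd^c\Phi$ locally, so that $g_{a\bar e}=\Phi_{a\bar e}$ and $\rho_\Omega=-dd^c\log\det g$. The hypothesis says that
\[
Z(\Phi_{\bar e})=0,\qquad \iota_Z\Omega=\frac{i}{2\pi}\sum_jc_j\,d\bar z_j,\qquad\text{where }c_j=Z(\Phi_{\bar z_j}).
\]
Differentiating the first equation in $w^a$ and taking the trace gives $Z(\log\det g)=-\partial_aZ^a$. The right side is holomorphic on slices, so
\[
\iota_Z\rho_\Omega=\frac{i}{2\pi}\sum_jr_j\,d\bar z_j,\qquad\text{where }r_j=-Z(\partial_{\bar z_j}\log\det g).
\]
Differentiating the two equations $Z(\Phi_{\bar e})=0$ and $Z(\log\det g)=-\partial_aZ^a$ in $\bar z_j$, we find
\begin{equation}\label{eq:cr}
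\partial_{\bar e}\,c_j=-g_{a\bar e}Y_j^a,\qquad r_j=\partial_aY_j^a+Y_j(\log\det g)=\operatorname{div}Y_j.
\end{equation}
The functions $c_j$ and $r_j$ are globally defined on each fibre. Integration by parts over a fibre therefore gives
\begin{equation}\label{eq:parts}
\sum_j\int r_j\bar c_j\,\Omega^m=-\sum_j\int Y_j(\bar c_j)\,\Omega^m=\int|\db Z|^2\,\Omega^m.
\end{equation}

Now separate horizontal and vertical parts, using $\Omega$ and the projection to $B\times A$. As $\Omega$ has no mixed part, the mixed part of $\rho_\Omega$ does not contribute to $\Gamma(\Omega)$. The first term of $\Gamma(\Omega)$ is $\frac{m+1}{2}\hat S\,\Omega_\hor^2\wedge\Omega^m\wedge\omega_B^{n-1}$. Since the fibres have scalar curvature $\hat S$, this cancels against the contribution of the vertical part of $\rho_\Omega$. What remains is
\[
\Gamma(\Omega)=-(m+1)\,(\rho_\Omega)_\hor\wedge\Omega_\hor\wedge\omega_B^{n-1}\wedge\Omega^m.
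\]
The field $Z$ is the horizontal lift of $\partial_\tau$. So, up to multiples of the forms $dz_j\wedge d\bar z_l$,
\[
\Omega_\hor=\frac{i}{2\pi}\sum_j\big(c_j\,d\tau\wedge d\bar z_j+\bar c_j\,dz_j\wedge d\bar\tau\big),
\]
and the same holds for $(\rho_\Omega)_\hor$ with $r_j$ in place of $c_j$. Neither form has a $d\tau\wedge d\bar\tau$ term. Hence
\[
(\rho_\Omega)_\hor\wedge\Omega_\hor\wedge\omega_B^{n-1}=-\frac2n\operatorname{Re}\Big(\sum_jr_j\bar c_j\Big)\,\omega_B^n\wedge\kappa,
\]
and \eqref{eq:parts} finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:formula}}\label{sec:pf}

Choose $h$ with curvature $\omega_X$, and take $Z$, $q$ and $\sigma$ from Proposition \ref{prop:splitting}. Then $q^*h$ is a smooth $S^1$-invariant metric on $\HH$. Let $\Omega$ be its curvature. Since $q$ is holomorphic on slices,
\begin{equation}\label{eq:slice}
\Omega|_{\X_b}=q^*\omega_b.
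\end{equation}
Thus $\Omega$ is relatively cscK over $B\times\C$, and $\iota_Z\Omega$ vanishes on slices.

Over $\C^*$, define a path $\varphi_t$ in $\K_E$ by $q^*h=e^{-\varphi_t+ct}\,p^*h$, where $c$ is the constant in \eqref{eq:norm}. Then $\varphi_0=0$ and $\Omega=p^*\omega_X+dd^c\varphi$. By \eqref{eq:q}, the function $u=\dot\varphi_0$ is $c$ plus the potential of the generator of $\sigma$. It is therefore a real holomorphy potential on each fibre.

Choose a smooth function $\chi(t)$ that equals $t$ for $t\geq-1$ and is constant for $t\leq-2$. Replacing $\varphi_t$ by $\varphi_{\chi(t)}$ leaves $\Omega$ unchanged over $D$ and extends it to a relatively cscK form on $\oX$. As $dd^c\chi(t)$ has integral $1$ over $\PP^1$, this form represents $\A$. Its relative Ricci form represents $-K_\rel$.

We first integrate over a slice $\oX_b$. By \eqref{eq:slice}, over $D$ both $\Omega$ and $\rho_\Omega$ restrict to pullbacks from $X_b$, so this region contributes nothing. Lemma \ref{lem:stokes}, with $s=0$, gives
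\[
\A^{m+1}\cdot\oX_b=(m+1)\int_{X_b}u\,\omega_b^m,\qquad
-K_\rel\cdot\A^m\cdot\oX_b=\int_{X_b}(\hat S\,u-\Delta u)\,\omega_b^m.
\]
By \eqref{eq:norm}, the first equation shows that $u\in C^\infty(E)$. The second, with \eqref{eq:W0}, then shows that $W_0=0$.

Finally, $W_1=\binom{N}{n-1}\int_{\oX}\Gamma(\Omega)$ by \eqref{eq:W1}. Apply Lemma \ref{lem:boundary} over $\{t\leq0\}$ and Lemma \ref{lem:interior} over $D$. Since $\binom{N}{n-1}\frac{m+1}{n}=\binom{N}{n}$, we obtain the stated formula. \qed

\section{Polystability}\label{sec:polystability}

\subsection{Product-type degenerations}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Theorem \ref{thm:formula} to the optimal symplectic connection. The first integral vanishes, so $W_0=0$ and $W_1\geq0$. If $W_1=0$, then $\db Z=0$ over $D$, and the degeneration is a product by Proposition \ref{prop:splitting}.

Conversely, let $\X=X\times\C$ be a product. Inverting the action on $(\X_0,\HH_0)$ gives a second product degeneration $\X^-$, to which the inequality also applies because $c_1(\HH_0)=c_1(H)$. As smooth bundles over $\PP^1$, the two compactifications have inverse clutching functions. So the reflection $\tau\mapsto\bar\tau$ lifts to an orientation-reversing diffeomorphism between them, over $B$ and holomorphic on the fibres over $\PP^1$. This identifies the relative canonical classes. It also identifies the polarisations up to a multiple of $F$, since they agree on a fibre. By \eqref{eq:DF}, $W_1(\X^-)=-W_1(\X)$. Both numbers are non-negative, so both vanish.
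\end{proof}

\subsection{Smooth degenerations}

\begin{proof}[Proof of Corollary \ref{cor:smooth}]
By \eqref{eq:W0}, $W_0$ is a positive multiple of $\DF(\X_b,\HH_b)$ for every $b$. A polarised cscK manifold is K-polystable \cite{BDL20}. So $W_0\geq0$, and if $W_0=0$ then every slice is a product test configuration. It suffices to show that $\X$ is then product-type.

Let $\mathcal T$ be the holomorphic vector bundle on $\X$ whose sections are the linear vector fields on $\HH$ tangent to the slices. Since slices are products, the sections of $\mathcal T$ over the fibre at $(b,\tau)$ are spanned by a copy of $\g_b$ and a lift of $\partial_\tau$. Their dimension is thus constant. By Grauert's theorem, the direct image of $\mathcal T$ is a vector bundle that surjects onto $\mathcal O_{B\times\C}\,\partial_\tau$. Hence, for Stein $U\subset B$, the field $\partial_\tau$ has a holomorphic linear lift $Z$ over $U\times\C$. Replacing $Z$ by the average of $s^{-1}s_*Z$ over $s\in S^1$, we may assume that $s_*Z=sZ$. The flow of $Z$ then gives the equivariant trivialisation required by Definition \ref{def:type}.
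\end{proof}

\subsection{Transcendental classes}\label{sec:kahler}

Now let $X$ and $B$ be compact K\"ahler manifolds, with $\omega_B$ K\"ahler and $\omega_X$ relatively cscK in arbitrary classes, and keep the hypothesis that $E$ is a vector bundle. Define product-type degenerations as before, omitting the line bundles. As in \cite{DR17,Sjo18}, the polarisation is now the class of a closed $S^1$-invariant $(1,1)$-form $\Omega'$ on $\oX$. We require $\Omega'$ to be relatively K\"ahler over $B\times\PP^1$, and to equal $p^*\omega_X+dd^c\varphi'$ away from $\X_0$ for some smooth invariant function $\varphi'$. The invariants are again defined by \eqref{eq:DF}.

We will use the standard geodesics generated by vector fields \cite{Don99}. If $u$ is a real potential for $v$ on a compact K\"ahler manifold $(Y,\omega)$, put
\begin{equation}\label{eq:ray}
\psi^u_t=\int_0^t\exp(-sv/2)^*u\,ds.
\end{equation}
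Then $\omega+dd^c\psi^u$, as a form on $Y\times\C^*$, is the pullback of $\omega$ under the locally defined map $(y,\tau)\mapsto\exp((\log\tau)v)y$. Indeed, the two forms agree on each copy of $Y$, and both contract with $\tau\partial_\tau$ to give $-\frac{i}{2\pi}\db\dot\psi^u$.

\begin{theorem}
Theorems \ref{thm:main} and \ref{thm:formula} hold in this setting.
\end{theorem}

\begin{proof}
The manifold $\oX$ is K\"ahler and the circle action has fixed points over $\infty$, so the action is hamiltonian \cite{Fra59}. Hence the local actions $\lambda$ lie in the reduced automorphism groups of the fibres. Section \ref{sec:splitting} applies with these groups in place of $G$, with $\g=E\otimes\C$, and with $\X$ in place of $\HH$. It yields $Z$, $q$ and $\sigma$, and the generator of $\sigma$ has a potential $u\in C^\infty(E)$.

We need a substitute for the metric $q^*h$. Put $\varphi=\psi^u$ fibrewise, so that $p^*\omega_X+dd^c\varphi$ satisfies \eqref{eq:slice} over $\C^*$. We claim that $\varphi-\varphi'+at$ extends smoothly to $\X$ for some constant $a$.

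On each slice, $dd^c(\varphi-\varphi')$ equals $\gamma_b=q^*\omega_b-\Omega'|_{\X_b}$, which is smooth across $\tau=0$ and smooth in $b$. Let $f(b,\tau)$ be the fibre average of $\varphi-\varphi'$ with respect to $q^*\omega_b^m$. Applying the fibrewise Green's operator to the trace of $\gamma_b$ shows that $\varphi-\varphi'-f$ extends smoothly. Moreover, $f$ is radial in $\tau$, and its $dd^c$ in $\tau$ is a constant multiple of the fibre integral of $\gamma_b\wedge q^*\omega_b^m$, which is smooth. So $f+a(b)t$ extends smoothly for some $a\in C^\infty(B)$. Cutting off $\varphi+a(b)t$ with $\chi$ gives a representative of $[\Omega']$ on $\oX_b$, and Lemma \ref{lem:stokes} shows that
\[
[\Omega']^{m+1}\cdot\oX_b=(m+1)\,a(b)\int_{X_b}\omega_b^m.
\]
Thus $a$ is constant, which proves the claim.

It follows that $p^*\omega_X+dd^c\varphi_{\chi(t)}$ extends smoothly to $\oX$ and represents the normalised class $\A=[\Omega']-aF$. The rest of Sections \ref{sec:pf} and \ref{sec:proof} is unchanged. In the latter, $\X^-$ is polarised by means of the invariant form $\Omega'|_{\X_0}$, for which the action is hamiltonian.
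\end{proof}

\subsection{An example}

\begin{example}
Let $B$ be a curve and $X$ a $\PP^1$-bundle with $\pi_*H=V$ of rank two. A line subbundle $S\subset V$ gives a product-type degeneration to $S\oplus V/S$, and \eqref{eq:W1} gives $W_1=\frac43(\frac12\deg V-\deg S)$. Suppose that $\omega_X$ comes from a Hermite--Einstein metric. The section $\zeta$ is then the orthogonal projection onto $S$, up to sign and scalars, so $\db Z$ is given by the second fundamental form $\beta$. The fibre integral of $|\db Z|^2$ is $|\beta|^2\int_0^\infty(1+x)^{-4}dx=\frac13|\beta|^2$, and $\int_D\kappa=1$. Theorem \ref{thm:formula} therefore reduces to the classical identity
\[
\tfrac12\deg V-\deg S=\int_B|\beta|^2\,\omega_B.
\]
\end{example}

\section{Geodesics and convexity}\label{sec:geodesics}

We finish with short proofs of \cite[Theorems 1.1 and 1.2]{Hal}, for arbitrary K\"ahler classes. A path in $\K_E$ is a \emph{geodesic} if it solves $\ddot\varphi=|\partial\dot\varphi|_t^2$ on each fibre. The log-norm functional $\N$ of \cite{DS_uniqueness} has derivative $-\int_Xu_t\,\theta_t\,\mu_t$ along a path $\varphi_t$, where $u_t$ is $\dot\varphi_t$ minus its fibre average.

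\begin{theorem}[Hallam]
Any two points of $\K_E$ are joined by a unique smooth geodesic $\varphi_t$. If $v$ is the vertical vector field with fibrewise potential $\dot\varphi_0$, then
\[
\frac{d^2}{dt^2}\N(\varphi_t)=2\int_X|\db v|_t^2\,\mu_t.
\]
In particular, $\N$ is affine along the geodesic if $v$ is holomorphic on $X$, and strictly convex otherwise.
\end{theorem}

\begin{proof}
Take the endpoints to be $0$ and $\varphi$, and put $\omega'=\omega_X+dd^c\varphi$. By the uniqueness theorem of Berman--Berndtsson \cite{BB17} and Theorem \ref{thm:ML}, the cscK metrics in $[\omega_b]$ form the symmetric space $G_b/K_b$. Its geodesics are the paths \eqref{eq:ray}, and $u\mapsto\omega_b+dd^c\psi_1^u$ is a diffeomorphism $E_b\to G_b/K_b$. Let $u_b\in E_b$ correspond to $\omega_b'$.

To see that $u_b$ is smooth in $b$, consider the smooth function $J(u)=\int_{X_b}\psi_1^u\,(\omega_b')^m$ on the total space of $E$. Up to normalisation, this is Aubin's $J$-functional based at $\omega'_b$. The potentials $\psi_1^u$ are those with zero Monge--Amp\`ere energy. So along any non-constant geodesic $\psi_t$ of $G_b/K_b$, normalised in this way, we have
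\[
\ddot J=\int_{X_b}|\partial\dot\psi_t|_t^2\,(\omega_b')^m>0,
\]
while $\dot J=\int_{X_b}\dot\psi_t\,(\omega'_b)^m$ vanishes when the geodesic passes through $\omega_b'$. Hence $u_b$ is the only critical point of $J|_{E_b}$, and it is non-degenerate. By the finite-dimensional implicit function theorem, the $u_b$ form a smooth section $u$. Then $f=\varphi-\psi_1^u$ is a smooth function on $B$, and $\varphi_t=\psi_t^u+tf$ is the required geodesic. Uniqueness holds on each fibre \cite{Don99}.

The term $tf$ does not affect the derivative of $\N$, so assume that $f=0$. On $X\times\C^*$, the form $\Omega=p^*\omega_X+dd^c\psi^u$ and the field $Z=\partial_\tau-\tau^{-1}v$ satisfy the hypotheses of Lemma \ref{lem:interior}. Compute the integral of $\Gamma(\Omega)$ over $\{t_0\leq t\leq t_1\}$ by that lemma, and again by Lemma \ref{lem:boundary} after cutting off the path for $t\ll t_0$. Comparing the results gives
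\[
\Big[\frac{d}{dt}\N(\varphi_t)\Big]_{t_0}^{t_1}=2\int_{t_0}^{t_1}\int_X|\db v|_t^2\,\mu_t\,dt.\qedhere
\]
\end{proof}

\end{document}
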